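\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\eb{\varepsilon}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[The critical Lipschitz constant for inertial manifolds]{The critical Lipschitz constant for inertial manifolds of hyperbolic relaxations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study Inertial Manifolds for the equation $\eb\partial_t^2u+\partial_tu+Au=F(u)$ in a Hilbert space and find, for every $\eb>0$, the critical value of the Lipschitz constant of $F$. Below this value an Inertial Manifold always exists. Above it, and above the second eigenvalue of $A$, there is a smooth $F$ with no Lipschitz Inertial Manifold of any dimension. The critical value is explicit except in one case, which can occur only when the first oscillating mode is simple. In that case it is given by a variational formula and is strictly larger than the bound obtained by the Fourier transform in time.
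\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s0}
An Inertial Manifold (IM) of a dissipative equation is a finite-dimensional invariant Lipschitz manifold which tracks every trajectory at an exponential rate. It reduces the long-time dynamics to a system of ODEs, see \cite{FST,MS,Zel}. Throughout the paper, $H$ is a real infinite-dimensional Hilbert space with norm $|\cdot|$, and $A$ is a positive self-adjoint operator with compact inverse, eigenvalues $\lambda_1\le\lambda_2\le\cdots$ and orthonormal eigenvectors $e_n$. The nonlinearity $F:H\to H$ satisfies, for some $L>0$,
\begin{equation}\label{0.F}
|F(u_1)-F(u_2)|\le L|u_1-u_2|,\qquad F(0)=0.
\end{equation}

For the parabolic equation $\partial_tu+Au=F(u)$ the threshold for $L$ is known. Miklav\v ci\v c \cite{Mik} and Romanov \cite{Rom} proved that an $N$-dimensional IM exists if $\lambda_{N+1}-\lambda_N>2L$. Eden, Kalantarov and Zelik \cite{EKZ} proved that, if $L>\lambda_2$ and $2L>\sup_N(\lambda_{N+1}-\lambda_N)$, then for some smooth $F$ the attractor lies in no finite-dimensional Lipschitz manifold.

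Our aim is to obtain the corresponding pair of results for the hyperbolic relaxation
\begin{equation}\label{0.main}
\eb\partial_t^2u+\partial_tu+Au=F(u),\qquad \eb>0.
\end{equation}
IMs for such equations were constructed by Mora and Sol\`a-Morales \cite{MSM}, who also gave an example without $C^1$-manifolds, and later in \cite{GC,Cha}. The best condition known to us is due to Chepyzhov, Kostianko and Zelik \cite{CKZ}:
\begin{equation}\label{0.old}
\lambda_{N+1}-\lambda_N>2L,\qquad \frac1\eb\ge3\lambda_{N+1}+\lambda_N.
\end{equation}
They left open the range $4\lambda_N<1/\eb<3\lambda_{N+1}+\lambda_N$, where they expected the allowed Lipschitz constant to decrease to zero. Their counterexample assumes that all the relevant gaps are smaller than $2L$ and excludes normally hyperbolic IMs. They indicated, without a proof, that the ideas of \cite{EKZ} should exclude Lipschitz IMs too.

We first give an explicit condition which covers the open range.

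\begin{theorem}\label{Th0.explicit}
Let $F$ satisfy \eqref{0.F}, let $g:=\lambda_{N+1}-\lambda_N$ and assume that
\begin{equation}\label{0.new}
g>2L,\qquad \frac1\eb>2\Big(\lambda_{N+1}+\lambda_N+L-\sqrt{g(g-2L)}\Big).
\end{equation}
Then equation \eqref{0.main} has an $N$-dimensional IM. When \eqref{0.old} holds, it is the manifold of \cite{CKZ}, so it is Lipschitz continuous in $\eb$ at $\eb=0$.
\end{theorem}

The bound for $1/\eb$ in \eqref{0.new} is less than $4\lambda_N+6L$, however large the gap is, and tends to $4\lambda_N$ as $L\to0$. In \eqref{0.old} it is $4\lambda_N+3g$.

To state the exact result, call $N\ge1$ \emph{admissible} if $\lambda_N<\lambda_{N+1}$ and $4\eb\lambda_N<1$. Only finitely many $N$ are admissible. For such $N$ put
\begin{equation}\label{0.bc}
b:=\lambda_{N+1}-\frac1{4\eb},\qquad c:=\frac1{4\eb}-\lambda_N>0,\qquad g=b+c,
\end{equation}
\begin{equation}\label{0.ell}
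\ell_N:=\begin{cases} g/2, & 1/\eb\ge3\lambda_{N+1}+\lambda_N\quad(\text{that is, }3b\le c),\\ 2\sqrt{bg}-2b, & 1/\eb<3\lambda_{N+1}+\lambda_N\quad(\text{that is, }3b>c).\end{cases}
\end{equation}
Solving a quadratic inequality for $\sqrt b$ shows that \eqref{0.new} holds if and only if $N$ is admissible and $L<\ell_N$. Next, let $B:=A-\frac1{4\eb}$. The phase space of the equation $y''+By=0$ splits into the span $E_+$ of its $N$ fastest growing modes and the complementary invariant subspace $E_-$. We define the \emph{critical constant} $L_N$ as the infimum of those $L$ for which the problem
\begin{equation}\label{0.LN}
|y''+By|\le L|y|\ \text{ on }[0,T],\qquad (y,y')(0)\in E_+,\qquad (y,y')(T)\in E_-
\end{equation}
has a non-zero solution for some $T>0$. Our main result is as follows.

\begin{theorem}\label{Th0.main}
Let $A$ be as above and let $\eb>0$ be arbitrary.

{\rm 1.} If $N$ is admissible and $L<L_N$, then equation \eqref{0.main} has an $N$-dimensional IM for every $F$ satisfying \eqref{0.F}.

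{\rm 2.} If $L>\lambda_2$ and $L>L_N$ for all admissible $N$, then there is $F\in C^\infty(H,H)$ with bounded support, satisfying \eqref{0.F}, such that the global attractor of \eqref{0.main} has no bi-Lipschitz embedding into any $\R^d$. In particular, there is no IM of any dimension.

{\rm 3.} Let $N$ be admissible. If $1/\eb\ge3\lambda_{N+1}+\lambda_N$ or $\lambda_{N+1}=\lambda_{N+2}$, then $L_N=\ell_N$. In the remaining case
\begin{equation}\label{0.exc}
\ell_N<L_N\le\min\Big\{\frac g2,\ c,\ \ell_N+\lambda_{N+2}-\lambda_{N+1}\Big\}\le\frac{1+\sqrt2}2\,\ell_N.
\end{equation}
\end{theorem}

Thus, in the range $L>\lambda_2$, which is also the range of \cite{EKZ}, the number $\max_NL_N$ is the exact threshold for the existence of IMs. The exceptional case \eqref{0.exc} requires $b>0$, so it can occur only for the largest admissible $N$. We do not decide what happens when $L$ equals the threshold.

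The inequality $L<\ell_N$ is what the Fourier transform method of \cite{Mik,CKZ} gives with the best exponential weight. It is an instance of the frequency inequality, which Anikushin \cite{An} related, for parabolic problems, to the existence of a common quadratic Lyapunov functional. One might expect it to be optimal for every $A$. The first inequality of \eqref{0.exc} shows that it is not. This is similar to the difference between complex and real time-varying stability radii in control theory, see \cite{CK}.

For this reason we work directly with the pointwise inequality \eqref{0.LN}. The main tool is a comparison lemma which replaces the first $N$ modes by a single positive one. It lets us derive the cone and squeezing estimates from the unsolvability of \eqref{0.LN} alone. It also frees the mode $e_1$, which then serves as a clock in the counterexample. The passage from cone and squeezing estimates to a manifold follows the classical scheme of \cite{MS,Rom,Zel}. The use of a clock and of small perturbations in many orthogonal directions is taken from \cite{EKZ}. The super-exponential decay on which \cite{EKZ} relies is impossible for \eqref{0.main}; we use instead a trajectory which decays faster than all oscillating modes.

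Section \ref{s1} contains the definitions and the comparison lemma. The manifolds are constructed in Section \ref{s2}, and parts 2 and 3 of Theorem \ref{Th0.main} are proved in Section \ref{s3}. Section \ref{s4} contains concluding remarks. The estimates for the differential inequality are proved in the Appendix.

\section{Preliminaries}\label{s1}
Put $\gamma:=1/(2\sqrt\eb)$. After rescaling time by the factor $\sqrt\eb$, equation \eqref{0.main} becomes
\begin{equation}\label{1.eq}
u''+2\gamma u'+Au=F(u),
\end{equation}
and we use this form from now on. Let $H^s:=D(A^{s/2})$, $\E:=H^1\times H$ and $\xi_u:=(u,u'+\gamma u)$. We also use the weaker norm
\[
\|(y,z)\|_{-1}^2:=|y|^2+\|z\|_{H^{-1}}^2.
\]
Equation \eqref{1.eq} generates a group $S(t):\xi_u(0)\mapsto\xi_u(t)$ in $\E$. By the energy estimates, $S(t)$ is globally Lipschitz both in the norm of $\E$ and in $\|\cdot\|_{-1}$, uniformly on bounded time intervals. Since weak convergence in $\E$ implies convergence in $\|\cdot\|_{-1}$, the maps $S(t)$ are weakly sequentially continuous.

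\begin{definition}\label{Def1.IM}
A set $\M\subset\E$ is an $N$-dimensional IM if it is a bi-Lipschitz image of $\R^N$, $S(t)\M=\M$ for all $t$, and there are $C,\theta>0$ such that for every $\xi\in\E$ some $\bar\xi\in\M$ satisfies
\begin{equation}\label{1.track}
\|S(t)\xi-S(t)\bar\xi\|\le C\|\xi\|e^{-\theta t},\qquad t\ge0.
\end{equation}
\end{definition}

Recall that $B=A-\gamma^2$, and put $\Lambda_n:=\lambda_n-\gamma^2$, $\nu_n:=|\Lambda_n|^{1/2}$. We consider the equation
\begin{equation}\label{1.lin}
y''+By=h(t),\qquad Y:=(y,y'),
\end{equation}
with $h\in L^\infty_{loc}(H)$ and $Y$ continuous in $\E$. Its solution is called \emph{free} if $h=0$, and an \emph{$L$-solution} if $|h|\le L|y|$ almost everywhere. If $u_1,u_2$ solve \eqref{1.eq}, then $y=e^{\gamma t}(u_1-u_2)$ is an $L$-solution and $Y=e^{\gamma t}(\xi_{u_1}-\xi_{u_2})$. Every $L$-solution solves the linear equation
\begin{equation}\label{1.a}
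y''+By=a(t)y,\qquad a(t):=|y|^{-2}(\,\cdot\,,y)h,\qquad\|a(t)\|\le L,
\end{equation}
where $a(t):=0$ if $y(t)=0$. In particular,
\begin{equation}\label{1.gron}
\|Y(t)\|\le Ce^{C|t-s|}\|Y(s)\|\quad\text{for all }t,s.
\end{equation}

Fix an admissible $N$. Let $P$ be the orthoprojector onto the span of $e_1,\dots,e_N$ and $Q:=1-P$. On $PH$ we have the operator $\Omega:=(-B)^{1/2}$, and $\Omega\ge\omega:=\sqrt c$. Note that $\omega<\gamma$. Set
\[
p(Y):=Py'+\Omega Py,\qquad m(Y):=Py'-\Omega Py.
\]
Along solutions of \eqref{1.lin} we write $p(t)$, $m(t)$, and
\begin{equation}\label{1.pm}
p'=\Omega p+Ph,\qquad m'=-\Omega m+Ph,\qquad Py=(2\Omega)^{-1}(p-m).
\end{equation}
The subspaces in \eqref{0.LN} are
\[
E_+:=\{m(Y)=0,\ QY=0\},\qquad E_-:=\{p(Y)=0\},
\]
and $Y=Y_++Y_-$ denotes the corresponding decomposition. When $N$ is fixed, we use in $\E$ the equivalent norm
\[
\|Y\|^2:=|p(Y)|^2+|m(Y)|^2+\|Qy\|_{H^1}^2+|Qy'|^2 .
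\]
An $L$-solution is called \emph{slow} if it starts in $E_+$. A non-zero slow $L$-solution which ends in $E_-$ is an \emph{$L$-transition}. Thus $L_N$ is the infimum of those $L$ for which an $L$-transition exists.

Constants may depend on $A,\eb,N,L$. We fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$.

\begin{lemma}[Comparison]\label{Lem1.comp}
Let $y$ solve \eqref{1.lin} on $[t_0,T]$. Define $\tilde y:=\rho e_N+Qy$, where
\[
2\omega\rho(t):=|p(T)|e^{-\omega(T-t)}+|m(t_0)|e^{-\omega(t-t_0)}+\int_{t_0}^Te^{-\omega|t-s|}|Ph(s)|\,ds .
\]
Then the following hold.

{\rm (a)} $|\tilde y''+B\tilde y|=|h|$, $|\tilde y|\ge|y|$ and $\|\tilde Y\|\ge\|Y\|$.

{\rm (b)} $|p(\tilde Y(T))|=|p(Y(T))|$ and $\|\tilde Y_-(t_0)\|=\|Y_-(t_0)\|$.

{\rm (c)} $|\rho'|\le\omega\rho$, $|p(Y)|\le\rho'+\omega\rho=|p(\tilde Y)|$, and $e^{-\omega t}(\rho'+\omega\rho)$ is non-increasing.

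In particular, if $y$ is an $L$-solution, a slow $L$-solution or an $L$-transition, then so is $\tilde y$.
\end{lemma}
\begin{proof}
Differentiation gives $\rho''-c\rho=-|Ph|$ and
\begin{align*}
\omega\rho+\rho'&=|p(T)|e^{-\omega(T-t)}+\int_t^Te^{-\omega(s-t)}|Ph(s)|\,ds,\\
\omega\rho-\rho'&=|m(t_0)|e^{-\omega(t-t_0)}+\int_{t_0}^te^{-\omega(t-s)}|Ph(s)|\,ds.
\end{align*}
Integrate the first equation of \eqref{1.pm} backward from $T$ and the second forward from $t_0$. Since $\Omega\ge\omega$, we get $|p|\le\omega\rho+\rho'$ and $|m|\le\omega\rho-\rho'$, and hence $|Py|\le\rho$. All the assertions follow.
\end{proof}

We also need some explicit solutions. For a given $L$, write $Y_0\to Y_1$ if, for some $L'<L$, an $L'$-solution on a bounded interval starts at $Y_0$ and ends at a non-zero multiple of $Y_1$. This relation is transitive. Put $(y,z)^*:=(y,-z)$. By time reversal, $Y_0\to Y_1$ implies $Y_1^*\to Y_0^*$. Let $Y_n^\alpha:=(e_n,\alpha e_n)$.

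\begin{lemma}\label{Lem1.moves}
{\rm (i)} If $|\alpha^2+\Lambda_n|<L$ for all $\alpha$ between $\alpha_1$ and $\alpha_2$, endpoints included, then $Y_n^{\alpha_1}\to Y_n^{\alpha_2}$.

{\rm (ii)} Let $L'<L$ and let $y_1,y_2$ be $L'$-solutions on $\R$ which involve disjoint sets of modes. Assume that $|y_j|=e^{\alpha_jt}$ and $|y_j'|\le Ce^{\alpha_jt}$, where $\alpha_1<\alpha_2$. Then $Y_1(-T)\to Y_2(T)$ for large $T$.

{\rm (iii)} If $|\alpha^2+\Lambda_n|<L$ and $|\alpha^2+\Lambda_k|<L$, then $Y_n^\alpha\to Y_k^\alpha$.

The connecting solutions involve only the modes mentioned.
\end{lemma}
\begin{proof}
For (i), let $\alpha(\cdot)$ go smoothly and monotonically from $\alpha_1$ to $\alpha_2$ on $[0,1]$, and take $y=\exp(\int_0^t\alpha(\delta s)\,ds)e_n$. Then $h=(\alpha^2+\Lambda_n+\delta\alpha')y$, and it suffices to take $\delta$ small. For (ii), take $y=\chi(T-t)y_1+\chi(T+t)y_2$. Each summand is cut off where it is exponentially smaller than the other, so by orthogonality
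\[
|h|\le\big(L'+Ce^{-(\alpha_2-\alpha_1)T}\big)|y|.
\]
For (iii) with $n\ne k$, decrease $\alpha$ slightly in the $n$-th mode by (i) and then apply (ii).
\end{proof}

\section{Inertial Manifolds}\label{s2}
The construction uses three estimates, which are proved in the Appendix.

\begin{proposition}\label{Prop2.key}
Let $N$ be admissible and $0<L<L_N$. There are constants $K$ and $C$, independent of the solutions and of the time intervals, with the following properties.

{\rm 1.} Every slow $L$-solution satisfies
\begin{equation}\label{2.cone}
\|Y(t)\|\le K|p(t)|.
\end{equation}

{\rm 2.} Every $L$-solution on $[0,T]$ with $Y(T)\in E_-$ satisfies
\begin{equation}\label{2.sq}
\|Y(t)\|\le Ce^{\omega t}\|Y_-(0)\|,\qquad 0\le t\le T.
\end{equation}

{\rm 3.} Let $T\ge1$, $R\ge0$, and let $y$ solve \eqref{1.lin} on $[-T,T]$ with $|h|\le L|y|+R\,1_{[0,1]}$, $Y(-T)\in E_+$ and $Y(T)\in E_-$. Then $\|Y(0)\|\le CR$.
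\end{proposition}

The next theorem is part 1 of Theorem \ref{Th0.main}.

\begin{theorem}\label{Th2.IM}
Let $N$ be admissible and let $F$ satisfy \eqref{0.F} with $L<L_N$. Then \eqref{1.eq} has an IM of the form $\M=M(PH)$, where $M:PH\to\E$ is $K$-Lipschitz and $p(M(x))=x$. Estimate \eqref{1.track} holds with $\theta=\gamma-\omega$.
\end{theorem}
\begin{proof}
\emph{Step 1. The manifold for bounded $F$.} For $\eta_1,\eta_2\in E_+$ and $T>0$, estimate \eqref{2.cone} gives
\[
\|S(T)\eta_1-S(T)\eta_2\|\le K|p(S(T)\eta_1)-p(S(T)\eta_2)|.
\]
As $S(\pm T)$ are Lipschitz, the map $\eta\mapsto p(S(T)\eta)$ is a bi-Lipschitz embedding of $E_+$ into $PH$. Its image is closed, and it is open by the invariance of domain. Hence $S(T)E_+=M_T(PH)$, where $M_T$ is $K$-Lipschitz, $M_T(0)=0$ and $p(M_T(x))=x$.

The linear group corresponding to $F=0$ preserves $E_\pm$ and decays exponentially as $t\to+\infty$. By variation of constants, $\|(M_T(x))_-\|\le C\sup|F|$ for all $T$ and $x$. Let $T'>T$. We apply \eqref{2.sq} to the trajectories which arrive at $M_T(x)$ and $M_{T'}(x)$ at time $T$. They start in $E_+$ and in $S(T'-T)E_+$ respectively, so
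\[
\|M_T(x)-M_{T'}(x)\|\le Ce^{-\theta T}\sup|F|.
\]
Thus $M_T$ converges uniformly to a $K$-Lipschitz map $M$ with $p(M(x))=x$. Letting $T\to\infty$ in
\[
S(t)M_T(x)=M_{T+t}\big(p(S(t)M_T(x))\big),
\]
we get $S(t)\M\subset\M$ for all $t\in\R$, and therefore $S(t)\M=\M$.

\emph{Step 2. Tracking for bounded $F$.} Let $\xi_u(t)=S(t)\xi$ and $T\ge1$. Let $\bar u$ be the solution with $\xi_{\bar u}(T)=M_{2T}(p(\xi_u(T)))$, so that $\xi_{\bar u}(-T)\in E_+$. As in \cite{Zel,CKZ}, we compare $\bar u$ with $\chi u$. The function $y=e^{\gamma t}(\bar u-\chi u)$ solves \eqref{1.lin} with
\[
e^{-\gamma t}h=\big[F(\bar u)-F(\chi u)\big]+\big[F(\chi u)-\chi F(u)-\chi''u-2\chi'(u'+\gamma u)\big].
\]
The second bracket vanishes outside $[0,1]$ and is bounded by $C\|\xi\|$. Also $Y(-T)\in E_+$ and $Y(T)\in E_-$. Part 3 of Proposition \ref{Prop2.key} gives $\|\xi_{\bar u}(0)\|\le C\|\xi\|$. Now \eqref{2.sq}, applied to $e^{\gamma t}(u-\bar u)$, yields
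\[
\|S(t)\xi-\xi_{\bar u}(t)\|\le C\|\xi\|e^{-\theta t},\qquad0\le t\le T.
\]
We have $\xi_{\bar u}(0)=M_T(x_T)$ with $|x_T|\le C\|\xi\|$. Along a sequence $T\to\infty$ these points converge to some $\bar\xi\in\M$, which satisfies \eqref{1.track}. The constant in \eqref{1.track} does not depend on $\sup|F|$.

\emph{Step 3. General $F$.} Let $F_R$ be the composition of $F$ with the metric projection onto the ball $\{|u|\le R\}$. It is bounded and satisfies \eqref{0.F}. Denote by $S_R(t)$ and $M^R$ the corresponding group and map. The maps $M^R$ are $K$-Lipschitz and vanish at zero. By a diagonal argument, along a sequence $R\to\infty$ we have $M^R(x_R)\rightharpoonup M(x)$ whenever $x_R\to x$. The limit $M$ is $K$-Lipschitz and $p(M(x))=x$.

If $\xi_R\rightharpoonup\xi$ and $t$ is fixed, then $S_R(t)\xi_R=S(t)\xi_R$ for large $R$, and this converges weakly to $S(t)\xi$. Since $p$ has finite rank, the invariance identity passes to the limit. For a fixed $\xi$, the tracking points $\bar\xi_R=M^R(x_R)$ are bounded, so a subsequence converges weakly to a point of $M(PH)$. This point satisfies \eqref{1.track} by the weak lower semicontinuity of the norm.
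\end{proof}

We turn to the explicit bound. Put $\sigma:=\sqrt{c-\ell_N}$. By \eqref{0.ell},
\begin{equation}\label{2.sigma}
\begin{aligned}
&3b\le c:&&\sigma^2=(c-b)/2\ge b,&&\ell_N=\sigma^2+b;\\
&3b>c:&&\sigma=\sqrt g-\sqrt b<\sqrt b,&&\ell_N=2\sigma\sqrt b.
\end{aligned}
\end{equation}
In both cases $\max\{-b,0\}<\sigma^2<\omega^2$.

\begin{lemma}\label{Lem2.lower}
Let $y$ solve \eqref{1.lin} on $\R$, where $h$ has compact support. Assume that $Y(t)\in E_+$ for $t\ll0$ and $Y(t)\in E_-$ for $t\gg0$. Then
\begin{equation}\label{2.pl}
\ell_N\|e^{-\sigma t}y\|_{L^2(\R,H)}\le\|e^{-\sigma t}h\|_{L^2(\R,H)}.
\end{equation}
In particular, $L_N\ge\ell_N$.
\end{lemma}
\begin{proof}
Since $\max\{-b,0\}<\sigma^2<\omega^2$, the function $e^{-\sigma t}Y$ decays exponentially in both directions. By the Plancherel theorem, it suffices to check that $|(\sigma+i\mu)^2+\Lambda_n|\ge\ell_N$ for all $n$ and all $\mu\in\R$. We have
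\[
|(\sigma+i\mu)^2+\Lambda|^2=(\mu^2+\sigma^2-\Lambda)^2+4\sigma^2\Lambda.
\]
So the minimum of the modulus over $\mu$ is $|\sigma^2+\Lambda|$ if $\Lambda\le\sigma^2$, and $2\sigma\sqrt\Lambda$ otherwise. As a function of $\Lambda$, it decreases for $\Lambda<-\sigma^2$ and increases for $\Lambda>-\sigma^2$. By \eqref{2.sigma}, it equals $\ell_N$ at $\Lambda_N=-c$ and at $\Lambda_{N+1}=b$. This proves \eqref{2.pl}. Applying it to an $L$-transition continued freely to $\R$, we get $L\ge\ell_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th0.explicit}]
Conditions \eqref{0.new} give $L<\ell_N\le L_N$, so the IM exists by Theorem \ref{Th2.IM}. It remains to identify it.

Let $y$ be a slow $L$-solution ending at $t=0$, continued freely to $-\infty$. Subtract from it the free solution with data $Y_+(0)$ at $t=0$, continue the difference freely to $t>0$, and apply \eqref{2.pl}. This gives
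\[
(1-L/\ell_N)\|e^{-\sigma t}y\|_{L^2(\R_-,H)}\le C|p(0)|.
\]
By the Fatou lemma, this bound survives the limits in Steps 1 and 3 above. Hence $e^{(\gamma-\sigma)t}u\in L^2(\R_-,H)$ for every trajectory on $\M$. Under \eqref{0.old} we have $\sigma^2=\gamma^2-(\lambda_N+\lambda_{N+1})/2$. The manifold of \cite[Theorem 3.1]{CKZ} is then, in our time scale, the union of all trajectories with this property, and it is parametrized by $(2\Omega)^{-1}p\in PH$. It contains $\M$, and both sets are graphs over $PH$, so they coincide. Its Lipschitz continuity at $\eb=0$ is part of \cite[Theorem 1.1]{CKZ}.
\end{proof}

\section{Sharpness of the spectral gap conditions}\label{s3}
\subsection{The value of the critical constant}
Part 3 of Theorem \ref{Th0.main} follows from Lemma \ref{Lem2.lower} and the next two propositions.

\begin{proposition}\label{Prop3.upper}
For every admissible $N$ we have $L_N\le\min\{c,g/2\}$. If $3b>c$, then also $L_N\le\ell_N+\lambda_{N+2}-\lambda_{N+1}$ and $\min\{c,g/2\}\le\frac{1+\sqrt2}2\ell_N$.
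\end{proposition}
\begin{proof}
We use Lemma \ref{Lem1.moves} and the fact that $Y_N^\omega\in E_+$. If $L>c$, then $Y_N^\omega\to Y_N^{-\omega}\in E_-$. If $c\ge L>g/2$, then $c>b$, and with $\alpha=\sqrt{(c-b)/2}$ we have
\[
Y_N^\omega\to Y_N^\alpha\to Y_{N+1}^\alpha\in E_-.
\]

Let $3b>c$ and $\mu:=\sqrt{b-\sigma^2}$. Then $|(\sigma+i\mu)^2+b|=\ell_N$. Therefore
\[
y_2(t):=e^{\sigma t}(\cos\mu t\;e_{N+1}+\sin\mu t\;e_{N+2})
\]
is an $L'$-solution with $L'=\ell_N+\lambda_{N+2}-\lambda_{N+1}$, and it lies in $E_-$. If $L>L'$, take $\alpha<\sigma$ close to $\sigma$. Then $Y_N^\omega\to Y_N^\alpha\to Y_2(T)$ for large $T$, so $L_N\le L$.

Finally, with $x=\sqrt{b/g}\in(\frac12,1)$, we have $c/\ell_N=\frac{1+x}{2x}$ and $g/(2\ell_N)=\frac1{4x(1-x)}$. The first function decreases, the second increases, and both equal $\frac{1+\sqrt2}2$ at $x=1/\sqrt2$.
\end{proof}

The function $y_2$ has constant modulus up to the exponential factor because it rotates in a plane. A simple mode has to pass through zero, and this raises the threshold.

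\begin{proposition}\label{Prop3.strict}
If $3b>c$ and $\lambda_{N+1}<\lambda_{N+2}$, then $L_N>\ell_N$.
\end{proposition}
\begin{proof}
Write $\ell=\ell_N$ and define
\[
V(Y):=2\sigma\big(|Qy'|^2+(BQy,Qy)\big)-2\ell(Py,Py').
\]
Then $V<0$ on $E_+\setminus\{0\}$ and $V\ge0$ on $E_-$. Using $4\sigma^2b=\ell^2$ and $\sigma^2=c-\ell$, one checks that along solutions of \eqref{1.lin}
\begin{equation}\label{3.V}
V'-2\sigma V=|h|^2-\ell^2|y|^2-D,
\end{equation}
where
\begin{multline*}
D:=|Qh-2\sigma Qy'|^2+4\sigma^2((B-b)Qy,Qy)\\+|Ph+\ell Py|^2+2\ell|Py'-\sigma Py|^2+2\ell((-B-c)Py,Py).
\end{multline*}
All five terms of $D$ are non-negative.

Suppose that $L_N=\ell$. Take $(\ell+1/k)$-transitions $y_k$ and continue them freely to $+\infty$. After a time shift and a normalization,
\[
\|Y_k(0)\|=1,\qquad V(Y_k(0))=0,\qquad V(Y_k(t))\ge0\ \text{ for }t\ge0.
\]
Let $\mu=\sqrt{b-\sigma^2}$ and $I=[0,2\pi/\mu]$. By \eqref{1.gron}, the norms $\|Y_k\|$ are bounded above and away from zero on $I$. Integrating \eqref{3.V}, we see that $V(Y_k)\to0$ uniformly on $I$ and $\int_ID_k\,dt\to0$.

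Along a subsequence, $y_k\to y$ in $C(I,H)$, while $y_k'\rightharpoonup y'$ and $h_k\rightharpoonup h$ in $L^2(I,H)$. The limit is an $\ell$-solution. Since $\lambda_{N+1}$ is simple, the convergence $\int_I D_k\,dt\to0$ implies
\[
Qy=x(t)e_{N+1},\qquad Qh=2\sigma x'(t)e_{N+1},\qquad Ph_k\to-\ell Py\ \text{ strongly in }L^2(I,H).
\]
Hence $x''-2\sigma x'+bx=0$, so $x=Ce^{\sigma t}\cos(\mu t+\varphi)$. The inequality $|h|\le\ell|y|$ reads $2\sigma|x'|\le\ell|x|$. Since $x$ has a zero in $I$, it vanishes identically. Thus $Qy=0$ and
\[
\int_I|Qh_k|^2dt\le\int_I\big((\ell+1/k)^2|y_k|^2-|Ph_k|^2\big)dt\to0.
\]
Using $\int_ID_k\,dt\to0$ again, we obtain $QY_k\to0$ in $L^2(I,\E)$ and $Py_k'\to\sigma Py$ in $L^2(I,H)$. Therefore
\[
0=\lim\int_IV(Y_k)\,dt=-2\ell\sigma\int_I|Py|^2dt.
\]
So $Py=0$ and $Y_k\to0$ in $L^2(I,\E)$. This contradicts the lower bound for $\|Y_k\|$.
\end{proof}

\subsection{An equation without Inertial Manifolds}
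In this subsection $L>\lambda_2$ and $L>L_N$ for all admissible $N$. We first construct a linear equation with a solution that is constant in the past and decays faster than $e^{-\gamma t}$ in the future. Let $a_0:=\lambda_2(\,\cdot\,,e_2)e_2$.

\begin{lemma}\label{Lem3.w}
There are a space $X=\operatorname{span}\{e_2,\dots,e_{n_0}\}$ and a smooth function $a:\R\to\mathcal L(X)$, with $\sup\|a(t)\|<L$ and $a(t)=a_0$ for $t\le0$ and for large $t$, such that the equation
\[
w''+2\gamma w'+Aw=a(t)w
\]
has a solution equal to $e_2$ for $t\le0$ and to a multiple of $e^{-2\gamma t}e_2$ for large $t$.
\end{lemma}
\begin{proof}
We look for $y=e^{\gamma t}w$. All solutions in this proof, including those hidden in the arrows, are orthogonal to $e_1$.

\emph{Step 1.} We claim that, for some $L'<L$, there are $L'$-solutions starting at $Y_2^\gamma$ whose final states, multiplied by suitable non-zero numbers, converge to $Y_2^{-\gamma}$.

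If $\lambda_2\ge\gamma^2$, then $0\le\alpha^2+\Lambda_2\le\lambda_2$ for $|\alpha|\le\gamma$, so $Y_2^\gamma\to Y_2^{-\gamma}$ by Lemma \ref{Lem1.moves}. Otherwise, let $N\ge2$ be the largest index with $\lambda_N<\gamma^2$. It is admissible and $b\ge0$. For $n<N$, either $\lambda_n=\lambda_{n+1}$, or $n$ is admissible and $L>L_n\ge\ell_n=(\lambda_{n+1}-\lambda_n)/2$. Hence, with $\alpha_n=\sqrt{(\nu_n^2+\nu_{n+1}^2)/2}$,
\[
Y_2^\gamma\to Y_2^{\nu_2},\qquad Y_n^{\nu_n}\to Y_n^{\alpha_n}\to Y_{n+1}^{\alpha_n}\to Y_{n+1}^{\nu_{n+1}},\quad2\le n<N.
\]
So $Y_2^\gamma\to Y_N^\omega$ and, by time reversal, $Y_N^{-\omega}\to Y_2^{-\gamma}$.

If $b=0$, then $L>c/2$. With $\alpha=\sqrt{c/2}$ we get
\[
Y_N^\omega\to Y_N^\alpha\to Y_{N+1}^\alpha\to Y_{N+1}^{-\alpha}\to Y_N^{-\alpha}\to Y_N^{-\omega},
\]
which proves the claim.

Let $b>0$. Since $L>L_N$, there is an $L'$-transition with $L'<L$. By Lemma \ref{Lem1.comp}, we may take it in the form $\rho e_N+Qy$. It then starts at a multiple of $Y_N^\omega$ and does not involve $e_1$. Continue it freely, so that $\rho=Ce^{-\omega t}$ for large $t$. If $Qy=0$ for large $t$, then $Y_N^\omega\to Y_N^{-\omega}$ and we are done. Otherwise some component of $Qy$ is a non-zero harmonic oscillation. So for some $\kappa>0$ there are arbitrarily distant intervals of length $\kappa$ on which $|Qy|\ge\kappa$. Cutting off $\rho$ on such an interval keeps $y$ an $L'$-solution. We conclude that
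\[
Y_2^\gamma\to Z,\qquad Z^*\to Y_2^{-\gamma}\qquad\text{for some }Z=QZ\ne0.
\]

It remains to steer $Z$ close to $Z^*$. For $n>N$, the free evolution rotates the vector $(\nu_ny_n,y_n')$ with angular velocity $\nu_n>0$, and $Z^*$ is obtained from $Z$ by rotating these vectors through some angles $\varphi_n$. Given $k$ and $\tau$, choose $\tilde\nu_n\in[\nu_n,\nu_n+2\pi/\tau)$ with $\tilde\nu_n\tau\equiv\varphi_n\pmod{2\pi}$ for $N<n\le k$. Solve \eqref{1.a} on $[0,\tau]$, starting from $Z$, with the coefficient
\[
a=\sum_{n=N+1}^k(\nu_n^2-\tilde\nu_n^2)(\,\cdot\,,e_n)e_n.
\]
As $\tau\to\infty$, we have $\|a\|\to0$, and the first $k$ modes of the final state converge to those of $Z^*$. The remaining modes keep their energy, which is small for large $k$. So the final state can be made arbitrarily close to $Z^*$. We then apply the linear equation \eqref{1.a} associated with a solution realizing $Z^*\to Y_2^{-\gamma}$. Its solutions depend continuously on the initial data, and the claim follows.

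\emph{Step 2.} A solution from Step 1 solves \eqref{1.a} on some interval $[0,T]$, with a measurable coefficient of rank at most one. Compress this coefficient to $X$ with $n_0$ large, replace it by $a_0$ near the endpoints, and mollify. We obtain a smooth $\mathcal L(X)$-valued coefficient of norm at most $\max\{L',\lambda_2\}$, as close as we wish to the original one in $L^1(0,T;\mathcal L(H))$. Extend it by $a_0$ to $\R$.

Note that $e^{\pm\gamma t}e_2$ solve $y''+By=a_0y$. So the solution equal to $e^{\gamma t}e_2$ for $t\le0$ is, for $t\ge T$, a non-zero multiple of $e^{-\gamma(t-T)}e_2+z(t)$. Here $z''+Bz=a_0z$, and $\delta:=\|(z,z')(T)\|$ is as small as we wish. Replace $z$ by $\chi(T+1-t)z$. This creates an error $r(t)\in X$, smooth and supported in $[T,T+1]$, with $|r|\le C\delta|y|$, where $C$ does not depend on $n_0$. Adding $|y|^{-2}(\,\cdot\,,y)r$ to the coefficient absorbs the error and, for small $\delta$, keeps its norm below $L$.
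\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{Th0.main}]
We write $u_n=(u,e_n)$ and denote by $\Pi$ the orthoprojector onto $X$.

\emph{Step 1. The clock.} The function $\phi(t):=(1+e^{-\delta t})^{-1}$ solves $\phi''+2\gamma\phi'+\lambda_1\phi=f(\phi)$, where
\[
f(x):=\lambda_1x+\delta\chi(x+1)\chi(2-x)\,x(1-x)\big(2\gamma+\delta(1-2x)\big).
\]
Fix $\delta>0$ so small that $\sup|f'|<L$. Let $\tau:(0,1)\to\R$ be the inverse of $\phi$. The function $\hat a:=a\circ\tau$, extended by $a_0$, is smooth on $\R$. For $r>0$, choose a smooth radial map $\pi:X\to X$ with $\|\pi'\|\le1$, $|\pi|\le2r$ and $\pi(v)=v$ for $|v|\le r$. Put
\[
F_0(u):=f(u_1)e_1+\hat a(u_1)\pi(\Pi u).
\]
Since $e_1\perp X$, for small $r$ we have
\[
\sup\|F_0'\|\le\max\{\sup|f'|,\sup\|a\|\}+2r\sup\|\hat a'\|<L.
\]
The function $w$ of Lemma \ref{Lem3.w} is bounded. So there is $\zeta_0>0$ such that $\phi(t)e_1+\zeta w(t)$ solves \eqref{1.eq} with $F=F_0$ for all $\zeta\in[0,\zeta_0]$.

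\emph{Step 2. Orthogonal perturbations.} For $j\ge1$, let $\zeta_j:=\zeta_0/j$ and choose $\beta_j\in C_0^\infty(\R)$ with $\beta_j(\zeta_i)=\delta_{ij}$. Choose distinct indices $n_j>n_0$ with $\lambda_{n_j}\ge2\gamma^2$, and put
\[
z_j(t):=\chi(t+2)\,e^{-\gamma t}\,\nu_{n_j}^{-1}\cos(\nu_{n_j}t)\,e_{n_j},\qquad G_j:=z_j''+2\gamma z_j'+Az_j.
\]
The function $G_j$ is supported in $[-2,-1]$, so $G_j\circ\tau$ extends by zero to a smooth function on $\R$. Define
\[
F_1(u):=\sum_{j=1}^\infty\eta_j\beta_j(u_2)G_j(\tau(u_1)).
\]
Split the indices $j$ into groups $J_1,J_2,\dots$, where $J_k$ has $k$ elements. We take $\eta_j\in(0,1]$ constant on each group, and so small that the series converges with all derivatives and $\sup\|F_0'+F_1'\|<L$. Since $w=e_2$ on $[-2,-1]$, the functions
\[
u^j(t):=\phi(t)e_1+\zeta_jw(t)+\eta_jz_j(t),\qquad t\in\R,
\]
solve \eqref{1.eq} with $F=F_0+F_1$. Each $\xi_{u^j}$ is bounded in $\E$, and the $u^j$ are bounded in $H$ uniformly in $j$. Finally, set
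\[
F(u):=\chi\big(2-\delta_1\log(1+|u|^2)\big)\big(F_0(u)+F_1(u)\big).
\]
Since $|F_0(u)+F_1(u)|\le L|u|$, the cut-off increases the Lipschitz constant by $O(\delta_1)$. For small $\delta_1$, the map $F$ satisfies \eqref{0.F} and the $u^j$ are still solutions. This map is smooth and has bounded support.

\emph{Step 3. The attractor.} As $F$ is bounded, and compact from $H^1$ to $H$, equation \eqref{1.eq} has a global attractor $\mathcal A$. It is the union of all complete bounded trajectories, so it contains every $\xi_{u^j}(t)$.

Use the standard norm of $H^1\times H$. For $t\ge-1$, the vectors $e^{\gamma t}\xi_{z_j}(t)$ are mutually orthogonal, and their squared norms lie in $[1,2]$. On the other hand, $e^{\gamma t}\xi_w(t)\to0$ as $t\to+\infty$, and the clock component is the same for all $j$. Let $\eta$ be the value of $\eta_j$ on $J_k$. For large $t$ we obtain
\[
\eta e^{-\gamma t}\le\|\xi_{u^i}(t)-\xi_{u^j}(t)\|\le3\eta e^{-\gamma t},\qquad i,j\in J_k,\quad i\ne j.
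\]
If these $k$ points admit an embedding into $\R^d$ with bi-Lipschitz constant $K$, then comparing volumes gives $k\le(6K^2+1)^d$. Since $k$ is arbitrary, $\mathcal A$ has no bi-Lipschitz embedding into $\R^d$.

If $\M$ were an IM and $\xi\in\mathcal A$, then \eqref{1.track} applied to $S(-t)\xi$ would give $\operatorname{dist}(\xi,\M)\le Ce^{-\theta t}$ for all $t\ge0$. Since $\M$ is closed, this would mean $\mathcal A\subset\M$, which is impossible.
\end{proof}

\begin{remark}
All the trajectories $\xi_{u^j}$ converge to the equilibrium $(e_1,\gamma e_1)$. So no neighbourhood of this point in $\mathcal A$ embeds into $\R^d$ in a bi-Lipschitz way. This excludes also finite-dimensional manifolds containing $\mathcal A$ which are only locally Lipschitz, whether invariant or not.
\end{remark}

\section{Concluding remarks}\label{s4}
\subsection{Normal hyperbolicity}
Suppose that $3b\le c$ or $\lambda_{N+1}=\lambda_{N+2}$. Then normal hyperbolicity in dimension $N$ can fail already for $L=\ell_N$ and a linear $F$. Put $Fe_N=-\ell_Ne_N$. If $3b\le c$, put $Fe_{N+1}=\ell_Ne_{N+1}$. Otherwise, identify the span of $e_{N+1},e_{N+2}$ with $\mathbb C$ and let $F$ act there as multiplication by $(\sigma+i\mu)^2+b$, where $\mu^2=b-\sigma^2$. Let $F$ vanish on the other modes. Then $\|F\|=\ell_N$. When the characteristic exponents of \eqref{1.eq} are ordered by decreasing real part, those with numbers $N$ and $N+1$ both have real part $\sigma-\gamma$. This rules out an $N$-dimensional normally hyperbolic IM, as explained in \cite[Section 4]{CKZ}.

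\subsection{Applications to damped wave equations}
Let $A=1-\Delta$ on a flat torus or on a round sphere. Every eigenvalue except the first is multiple, so $L_N=\ell_N$ for every admissible $N$ and every $\eb$. The threshold is then the explicit number $\max_N\ell_N$.

For the Dirichlet Laplacian on an interval all eigenvalues are simple. If $4\lambda_N<1/\eb<3\lambda_{N+1}+\lambda_N$, the $N$-dimensional IM therefore persists for some $L>\ell_N$. By \eqref{0.exc}, in this range $L_N$ is not a function of $\lambda_N$, $\lambda_{N+1}$ and $\eb$ alone: it exceeds $\ell_N$ when $\lambda_{N+2}>\lambda_{N+1}$ and equals $\ell_N$ when $\lambda_{N+2}=\lambda_{N+1}$. The bound $L_N\le c$ shows that $L_N\to0$ as $1/\eb\to4\lambda_N$, as expected in \cite{CKZ}.

The nonlinearity in our counterexample is non-local, like that of \cite{EKZ}. Optimality refers to the class \eqref{0.F}, and we make no such claim for Nemytskii operators.

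\subsection{What is not covered}
We do not know whether a Lipschitz IM must exist when $L=\max_NL_N$. The counterexample uses $L>\lambda_2$ to obtain a one-parameter family of bounded trajectories with the same clock, and we have not treated smaller $L$. In the exceptional case we have the characterization \eqref{0.LN} and the bounds \eqref{0.exc}, but no closed formula for $L_N$.

\section*{Appendix. Key estimates for the differential inequality}
\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\setcounter{proposition}{0}
Here we prove Proposition \ref{Prop2.key}. We fix $L'$ with $L<L'<L_N$, so that there are no $L'$-transitions. The first step is the cone estimate in the weak norm.

\begin{lemma}\label{LemA.weak}
There is $K_1$ such that every slow $L'$-solution satisfies
\[
\|Y(t)\|_{-1}\le K_1|p(t)|.
\]
\end{lemma}
\begin{proof}
After a time shift, it suffices to consider the final state $Y(0)$ of a slow solution. The case $Y_-(0)=0$ is trivial, so we normalize $\|Y_-(0)\|_{-1}=1$ and show that $|p(0)|$ is bounded below.

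Let $z$ be the free solution with data $Y_-(0)$ at $t=0$. Then
\[
\sup_{[0,1]}|z|\le C_0,\qquad\int_0^1|z|^2dt\ge\kappa,
\]
with absolute constants $C_0,\kappa>0$ for the given $A,\eb,N$. Indeed, the corresponding bounds hold for each mode separately. They are uniform in $n$ because
\[
\int_0^1(\alpha\cos\nu t+\beta\sin\nu t)^2dt=(\alpha^2+\beta^2)\big(\tfrac12+O(\nu^{-1})\big).
\]
Hence the set $\Sigma:=\{t\in[0,1]:|z(t)|^2\ge\kappa/2\}$ has measure at least $\kappa/(2C_0^2)$.

Continue $y$ to $[0,1]$ as the solution of \eqref{1.lin} with
\[
h=1_\Sigma\,v,\qquad v:=-\Big(\int_\Sigma e^{-\Omega t}dt\Big)^{-1}p(0)\in PH.
\]
By \eqref{1.pm}, $p(1)=0$. Moreover, $|v|+|y-z|\le C|p(0)|$ on $[0,1]$. If $|p(0)|$ were smaller than a certain positive constant, we would have $|v|\le L'|y|$ on $\Sigma$, and $y$ would be an $L'$-transition.
\end{proof}

The equation has no smoothing, so passing to the energy norm needs a further argument. We show that slow solutions grow exponentially. Otherwise, the margin $L'-L$ could be used to excite many high modes, contrary to Lemma \ref{LemA.weak}.

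\begin{lemma}\label{LemA.int}
There is $J$ with the following property. Let $y=\rho e_N+Qy$ be a slow $L$-solution, continued freely to $-\infty$, with $\rho>0$ and $|\rho'|\le\omega\rho$. Then
\[
I(t):=\int_{-\infty}^t\rho(s)\,ds\le J\rho(t).
\]
\end{lemma}
\begin{proof}
We have $|p|\le2\omega\rho$. By Lemma \ref{LemA.weak}, there is a constant $C_1$ such that
\begin{equation}\label{A.C1}
\|Y\|_{-1}\le C_1\rho,\qquad|h|\le C_1\rho.
\end{equation}
Call $n$ \emph{high} if $\lambda_n\ge2\gamma^2$; then $\lambda_n/2\le\nu_n^2\le\lambda_n$. For high $n$ put $r_n^2:=y_n^2+(y_n')^2/\nu_n^2$. Then
\begin{equation}\label{A.r}
|r_n'|\le C_1\rho/\nu_n,\qquad\sum r_n^2\le2C_1^2\rho^2.
\end{equation}

\emph{Choice of the constants.} Put $C_2:=4(2+3C_1^2)$. Choose $\delta\in(0,1)$ and then an integer $k$ such that
\begin{equation}\label{A.delta}
C_2\delta^2<1,\qquad L+\delta\le L'\sqrt{1-C_2\delta^2},\qquad k\delta^4/32>(4\omega K_1)^2.
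\end{equation}
Fix $\lceil2C_1^2/\delta^2\rceil$ disjoint groups, each consisting of $k$ high indices, such that within a group any two frequencies $\nu_n$ differ by a factor of at least $2$. Let $J>1/\omega$ be larger than twice each of these frequencies.

In the distant past $I/\rho=1/\omega$. Suppose that this ratio reaches $J$, and let $T$ be the first such moment. Normalize $\rho(T)=1$, so that $I(T)=J$, and put $s(t):=\int_t^T\rho$. For $t\le T$ we have $\rho(t)\ge I(t)/J=1-s(t)/J$. Thus
\begin{equation}\label{A.rho}
\rho(t)\ge1/2\quad\text{if }s(t)\le J/2.
\end{equation}
By \eqref{A.r}, one of the groups, say $G$, satisfies $\sum_{n\in G}r_n(T)^2\le\delta^2$.

\emph{Excitation of the modes in $G$.} The time intervals
\[
W_n:=\{t\le T:\ \delta\nu_n/2<s(t)\le\delta\nu_n\},\qquad n\in G,
\]
are bounded and disjoint. Let $z_n$ vanish before $W_n$ and solve
\[
z_n''+\nu_n^2z_n=\delta\rho(t)1_{W_n}(t)\cos(\nu_nt+\varphi_n).
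\]
For one of the two choices $\varphi_n\in\{0,\pi/2\}$,
\begin{equation}\label{A.amp}
|z_n'(T)+i\nu_nz_n(T)|\ge\delta\int_{W_n}\rho\cos^2(\nu_nt+\varphi_n)\,dt\ge\frac\delta2\int_{W_n}\rho\,dt=\frac{\delta^2\nu_n}4.
\end{equation}
We make this choice and put $\hat y:=y+\sum_{n\in G}z_ne_n$.

Let us check that $\hat y$ is an $L'$-solution. Since the $W_n$ are disjoint,
\[
|\hat y''+B\hat y|\le|h|+\delta\rho\le(L+\delta)|y|.
\]
At time $t$, the functions $\hat y$ and $y$ differ only in the modes from $G(t):=\{n\in G:s(t)\le\delta\nu_n\}$. For these modes $r_n(t)\le r_n(T)+C_1s(t)/\nu_n$ by \eqref{A.r}. The numbers $s(t)/\nu_n$, $n\in G(t)$, are at most $\delta$ and decrease geometrically, so the sum of their squares is at most $4\delta^2/3$. If $G(t)\ne\emptyset$, then \eqref{A.rho} applies and
\[
\sum_{n\in G(t)}y_n(t)^2\le(2+3C_1^2)\delta^2\le C_2\delta^2|y(t)|^2.
\]
Therefore $|\hat y|^2\ge(1-C_2\delta^2)|y|^2$ for all $t\le T$. By \eqref{A.delta}, $\hat y$ is an $L'$-solution. It is slow, since it coincides with $y$ in the distant past.

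The solutions $y$ and $\hat y$ have the same value of $p(T)$, and $|p(T)|\le2\omega$. Lemma \ref{LemA.weak}, applied to both, gives $\|\hat Y(T)-Y(T)\|_{-1}\le4\omega K_1$. But \eqref{A.amp} gives $\|\hat Y(T)-Y(T)\|_{-1}^2\ge k\delta^4/32$. This contradicts \eqref{A.delta}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop2.key}]
1. It suffices to prove \eqref{2.cone} at the final time $T$ of a non-zero slow $L$-solution. By Lemma \ref{Lem1.comp}, we may replace $y$ by $\tilde y$, which satisfies the assumptions of Lemma \ref{LemA.int}. The finitely many modes which are not high are controlled by Lemma \ref{LemA.weak}. The high modes vanish initially, so the energy estimate and \eqref{A.C1} give
\[
\Big(\sum_{n\text{ high}}\nu_n^2r_n(T)^2\Big)^{1/2}\le\int_{-\infty}^T|h|\,dt\le C_1J\rho(T)\le C_1JK_1|p(T)|.
\]
This proves \eqref{2.cone}.

2. Let $\tilde y=\rho e_N+Qy$ be given by Lemma \ref{Lem1.comp} on $[0,T]$. Then $\tilde Y(T)\in E_-$ and $\tilde Y(0)=R_0Y_N^\omega+\tilde Y_-(0)$ with $R_0\ge0$. Let $z$ be the free solution with data $\tilde Y_-(0)$ at $t=0$. On $[-1,0]$ we have $|z|+|z'|\le C\|Y_-(0)\|$. Hence there is a constant $C_3$ such that, for every $R\ge R_1:=C_3\|Y_-(0)\|$, the function
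\[
Re^{\omega t}e_N+\chi(t+1)z(t),\qquad-1\le t\le0,
\]
is a slow $L$-solution. It ends at $RY_N^\omega+\tilde Y_-(0)$. If $R_0>R_1$, this extends $\tilde y$ to an $L$-transition, which is impossible. So $R_0\le R_1$. Put
\[
\hat y:=\tilde y+(R_1-R_0)e^{\omega t}e_N.
\]
We have added a free solution, and $|\hat y|\ge|\tilde y|$ because $\rho\ge0$. So $\hat y$ is an $L$-solution, and it extends to a slow one on $[-1,T]$. By Lemma \ref{Lem1.comp}(c), $|p(\tilde Y(t))|\le2\omega R_0e^{\omega t}$. Using \eqref{2.cone}, we obtain
\[
\|Y(t)\|\le\|\tilde Y(t)\|\le\|\hat Y(t)\|\le K|p(\hat Y(t))|\le2\omega KR_1e^{\omega t},
\]
which is \eqref{2.sq}.

3. Let $\tilde y=\rho e_N+Qy$ be given by Lemma \ref{Lem1.comp} on $[-T,T]$. It starts in $E_+$, ends in $E_-$, and
\[
|\tilde y''+B\tilde y|\le L|\tilde y|+R\,1_{[0,1]}.
\]
On $[0,1]$ we have $|\tilde y|\ge\rho\ge e^{-\omega}\rho(0)$. If $(L'-L)e^{-\omega}\rho(0)>R$, then $\tilde y$ is an $L'$-transition, which is impossible. Hence $\rho(0)\le CR$. Since $y$ is a slow $L$-solution on $[-T,0]$, part 1 and Lemma \ref{Lem1.comp}(c) give
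\[
\|Y(0)\|\le K|p(0)|\le2\omega K\rho(0)\le CR.\qedhere
\]
\end{proof}

\end{document}
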